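\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Short Proofs for Node Connectivity Augmentation of Highly Connected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Short Proofs for Node Connectivity Augmentation}
\institute{}
\maketitle

\begin{abstract}
Node-connectivity augmentation asks for a cheapest set of links whose addition
turns a $k$-node connected graph on $n$ nodes into a $(k+1)$-node connected one.
G\'alvez, Hyatt-Denesik, Jabal Ameli and Sanit\`a gave a $\frac32$-approximation
for $k=n-4$, improved it to $\frac43$ for unit costs, and proved APX-hardness for
large values of $k$ up to $n-4$.

We give short proofs of all three theorems. Our $\frac32$-approximation solves one
edge cover problem with modified costs, and then buys the cheapest link of every
$4$-cycle of the complement that is left uncovered. Neither algorithm needs a
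structural decomposition or dynamic programming. Hardness follows from a direct
encoding of Vertex Cover.
\end{abstract}

\section{Introduction}

An instance of connectivity augmentation consists of a $k$-connected graph on $n$
nodes and a set of candidate edges, the \emph{links}, with nonnegative costs. A
solution is a set of links that raises the connectivity to $k+1$, and we look for
one of least cost. The instance is \emph{unweighted} if every link costs $1$.

For \emph{edge-connectivity}, the cactus representation of minimum
cuts~\cite{DKL} treats all values of $k$ at once, and the ratio $1.5+\varepsilon$
is achievable~\cite{TZ}. For \emph{node-connectivity}, a constant ratio for all
$k$, namely $17/3$, was found only recently by Belgi and Nutov~\cite{BN}, and the
complexity depends on $k$. Kortsarz, Krauthgamer and Lee~\cite{KKL} proved
APX-hardness for $k=1$, and their result carries over as long as $n-k$ is
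polynomially large. At the other end, the cases $k\ge n-3$ are polynomial, while
B\'erczi and Kobayashi~\cite{BK} showed that the weighted case $k=n-4$ is NP-hard.

G\'alvez, Hyatt-Denesik, Jabal Ameli and Sanit\`a~\cite{GHJS} proved APX-hardness
of the unweighted problem in the remaining range. For $k=n-4$ they obtained the
ratio $\frac32$ in general and $\frac43$ in the unweighted case. These are still
the bounds quoted in~\cite{BN}, and theirs are the simplest earlier proofs that we
know of.

\subsection{Our results and techniques}

We reprove the three results of~\cite{GHJS} with no loss in the statements. Like
\cite{BK,BV,GHJS}, we work in the complement graph. For $k=n-4$ it has maximum
degree at most three, and the links have to cover its nodes of degree three and
its $4$-cycles, called \emph{squares}.

The main difficulty is that squares overlap. In~\cite{GHJS} it is handled by a
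decomposition into ladders and hexagons, a dynamic program for these pieces, and
gadgets that encode some of the pieces in an edge cover instance. On top of this,
the weighted algorithm uses Petersen's $2$-factor theorem, and the unweighted one
uses a case analysis along each ladder. We need none of these steps.

The main new idea is in the weighted case (Theorem~\ref{thm:weighted}). We divide
the cost of the cheapest link of each square into four \emph{tolls}, one for each
of its nodes. A node pays its toll if it is covered from outside the square, so an
uncovered square collects enough to pay for its own repair. For a suitable
division, an optimal solution pays at most half of its cost in tolls, however the
squares overlap. Attaching separate weights to the two ends of an edge is
reminiscent of the half-edges of Paluch and Wasylkiewicz~\cite{PW}, who solve the
complementary square-free $2$-matching problem exactly when the weights are
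node-induced on every square.

In the unweighted case (Theorem~\ref{thm:unweighted}) we keep the plan
of~\cite{GHJS}: cover the nodes first, and then charge each added link to three
old ones. Buying necessary links and counting good corners both come from their
treatment of disjoint squares. Our observation is that the \emph{uncovered} squares
are always disjoint, and that a basic exchange never uncovers any other square. A
shortened form of their argument therefore works for all instances. (When no link
lies in two squares, the ratio $\frac43$ also follows from the $3$-Set Cover
algorithm of Duh and F\"urer~\cite{DF}, which we do not use.)

For hardness (Theorem~\ref{thm:hard}) we build instances in which every cut can be
covered by exactly two links. Such an instance is a Vertex Cover instance, and this
replaces the passage through two variants of SAT in~\cite{GHJS}. The padding that
takes $n-4$ to $n-d$ follows theirs. To our recollection, the weighted hardness
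proof of~\cite{BK} starts from the closely related Independent Set problem in
cubic graphs.

The proofs of the three theorems use two outside results: maximum-weight matching
is polynomial~\cite{Edm}, and Vertex Cover is APX-hard in graphs of maximum degree
three~\cite{AK}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} sets up the covering problem.
Sections~\ref{sec:weighted} and~\ref{sec:unweighted} contain the weighted and the
unweighted algorithm, and Section~\ref{sec:hard} contains the hardness proof. These
three sections can be read independently.

\section{Augmentation as obstruction covering}\label{sec:prelim}

Graphs are simple, subgraphs need not be induced, and $K_{i,j}$ always has
$i,j\ge1$. We use the terminology of~\cite{GHJS}.

\begin{definition}[$d$-Obstruction Covering]
The input is a graph $G$ with no subgraph $K_{i,j}$ for $i+j>d$, and a set of links
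$L\subseteq E(G)$ with costs $c\ge0$. An \emph{obstruction} is a subgraph $K_{i,j}$
with $i+j=d$. A set $F\subseteq L$ \emph{covers} an obstruction if it contains one
of its edges. The task is to cover all obstructions at minimum cost.
\end{definition}

\begin{lemma}[cf.~\cite{BK,BV,GHJS}]\label{lem:complement}
For $2\le d\le n-1$, taking complements identifies $(n-d)$-node-connectivity
augmentation with $d$-Obstruction Covering on $n$ nodes. The feasible link sets
are the same.
\end{lemma}

\begin{proof}
Let $G$ be the complement of $J$. A link parallel to an edge of $J$ is useless, so
we may take $L\subseteq E(G)$. A node set induces a disconnected subgraph of $J$ if
and only if it is the node set of some $K_{i,j}$ in $G$. Hence $J$ is $(n-d)$-node
connected exactly when $G$ has no $K_{i,j}$ with $i+j>d$. Likewise, $J+F$ is
$(n-d+1)$-node connected exactly when $G-F$ has no $K_{i,j}$ with $i+j\ge d$. \qed
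\end{proof}

We assume that every obstruction contains a link, since otherwise there is no
solution, and we write $opt$ for an optimal solution.

For $d=4$, the graph $G$ has maximum degree at most three and contains no
$K_{2,3}$. The obstructions are the squares and the \emph{claws} $K_{1,3}$, with one
claw for each node of degree three. The next lemma takes the place of a structure
theorem.

\begin{lemma}\label{lem:one}
For $d=4$, two edges with a common end lie together in at most one square.
Consequently, if $e$ is an edge at a node $v$ of degree three, then at most one
square passes through $v$ and avoids $e$.
\end{lemma}

\begin{proof}
Two squares $vaxb$ and $vayb$ with $x\ne y$ would form a $K_{2,3}$ with sides
$\{a,b\}$ and $\{v,x,y\}$. \qed
\end{proof}

Each of our algorithms solves one edge cover problem, in the following standard
form.

\begin{lemma}\label{lem:cover}
Given a list of sets of size one or two with nonnegative weights, we can find in
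polynomial time a minimum-weight sublist that covers their union $U$.
\end{lemma}

\begin{proof}
Let $w(u)$ be the least weight of a set containing $u$. Any collection $M$ of
disjoint pairs from the list extends to a cover of weight at most
$w(M)+\sum_{u\in U\setminus\bigcup M}w(u)$. Conversely, a cover weighs at least this
much when $M$ is a maximal collection of disjoint pairs in it, because none of its
sets contains two elements missed by $M$. Minimizing the expression over $M$ is a
maximum-weight matching problem. \qed
\end{proof}

\section{A $\frac32$-approximation for weighted instances with $k=n-4$}
\label{sec:weighted}

This section is devoted to arbitrary nonnegative costs.

\begin{theorem}\label{thm:weighted}
Weighted $(n-4)$-node-connectivity augmentation can be approximated within a factor
of $\frac32$ in deterministic polynomial time.
\end{theorem}

The algorithm lets every node of degree three choose a link, so as to minimize the
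cost of the chosen links plus the tolls. It then repairs the uncovered squares.

Consider a $4$-Obstruction Covering instance. First attach a new leaf to every node
of degree two, by a link of cost zero. This creates no square, and the new links
cover the new claws and nothing else, so the instance is equivalent. Let $N$ be the
set of nodes of degree three. Every node of a square now belongs to $N$.

\smallskip\noindent\emph{Tolls.}
Let $m(v)$ be the least cost of a link at $v\in N$, and let $m(S)$ be the least cost
of a link in the square $S$. For $v\in V(S)$, write $\bar v$ for the node opposite
to $v$ in $S$, and put
\[
 g(S,v)=\max\{0,\,m(S)-m(v)\},\qquad
 t(S,v)=\frac{m(S)-g(S,v)+g(S,\bar v)}{4}.
\]
We have $m(S)-g(S,v)=\min\{m(S),m(v)\}$, and the $g$-terms cancel when we sum over
$V(S)$. Therefore
\begin{equation}\label{eq:tolls}
 \sum_{v\in V(S)}t(S,v)=m(S)
 \qquad\text{and}\qquad
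 0\le 4\,t(S,v)\le m(v)+g(S,\bar v).
\end{equation}

An \emph{assignment} $\varphi$ chooses a link $\varphi(v)$ at each node $v\in N$. Let
$D(\varphi)$ be the set of pairs $(S,v)$ such that the square $S$ passes through $v$
and avoids $\varphi(v)$. By Lemma~\ref{lem:one}, each node $v$ is in at most one such
pair. The \emph{price} of $\varphi$ is
\[
 p(\varphi)=c(\varphi(N))+\sum_{(S,v)\in D(\varphi)}t(S,v).
\]
Here $\varphi(N)$ is a set, so a link chosen by both of its ends is paid for once.

\begin{lemma}\label{lem:algorithm}
A feasible solution of cost at most $\min_\varphi p(\varphi)$ can be found in
polynomial time.
\end{lemma}

\begin{proof}
The toll paid by a node depends only on its own choice. For each link $e$ and each
nonempty set $X\subseteq N$ of ends of $e$, list $X$ with weight $c(e)$ plus the tolls
that the nodes of $X$ pay if they choose $e$. Grouping nodes by their choice turns
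an assignment into a cover of $N$ whose weight is the price. Conversely, given a
cover, let each node choose the link of one set containing it. The price is at most
the weight of the cover, since costs and tolls are nonnegative. So
Lemma~\ref{lem:cover} yields an assignment $\varphi$ of minimum price.

The set $\varphi(N)$ covers all claws. For each square $S$ that it does not cover, add
a cheapest link of $S$. All four pairs $(S,v)$ of such a square lie in $D(\varphi)$,
and by~\eqref{eq:tolls} their tolls add up to the cost of this link. Thus the total
cost is at most $p(\varphi)$. \qed
\end{proof}

\begin{lemma}\label{lem:price}
Some assignment has price at most $\frac32c(opt)$.
\end{lemma}

\begin{proof}
Let each $v\in N$ choose a most expensive link $\varphi(v)$ of $opt$ at $v$. Denote its
cost by $a(v)$, and denote the total cost of the other links of $opt$ at $v$ by $b(v)$.
We claim that
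\begin{equation}\label{eq:gaps}
 \sum_{(S,v)\in D(\varphi)}g(S,\bar v)\ \le\ \sum_{v\in N}b(v)+\sum_{w\in N}\bigl(a(w)-m(w)\bigr).
\end{equation}
All terms on the right are nonnegative. Take $(S,v)\in D(\varphi)$ with
$g(S,\bar v)>0$, and a link $e\in opt\cap E(S)$. Every edge of $S$ has $v$ or $\bar v$
as an end, so there are two cases.
\begin{itemize}
\item If $e$ is incident to $v$, then $e\ne\varphi(v)$, because $S$ avoids $\varphi(v)$.
Hence $g(S,\bar v)\le m(S)\le c(e)\le b(v)$. The term $b(v)$ is used at most once, as
$v$ is in at most one pair of $D(\varphi)$.
\item If $e$ is incident to $w=\bar v$, then $m(S)\le c(e)\le a(w)$. Hence
$g(S,w)\le a(w)-m(w)$. This term is also used at most once. Indeed, $m(S)>m(w)$, so
$S$ avoids every cheapest link at $w$. By Lemma~\ref{lem:one}, $w$ then determines
$S$, and with it $v$.
\end{itemize}
This proves~\eqref{eq:gaps}. Together with~\eqref{eq:tolls} it gives
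\[
 4\!\!\sum_{(S,v)\in D(\varphi)}\!\!t(S,v)
 \le\sum_{v\in N}m(v)+\!\!\sum_{(S,v)\in D(\varphi)}\!\!g(S,\bar v)
 \le\sum_{v\in N}\bigl(a(v)+b(v)\bigr)\le2c(opt).
\]
So the tolls total at most $\frac12c(opt)$, while $\varphi(N)\subseteq opt$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:weighted}]
Pass to the complement by Lemma~\ref{lem:complement} and run the algorithm of
Lemma~\ref{lem:algorithm}. By Lemma~\ref{lem:price}, its output costs at most
$\frac32c(opt)$. \qed
\end{proof}

\section{A $\frac43$-approximation for unweighted instances with $k=n-4$}
\label{sec:unweighted}

With unit costs, links can be exchanged for free, and this improves the ratio.

\begin{theorem}\label{thm:unweighted}
Unweighted $(n-4)$-node-connectivity augmentation can be approximated within a factor
of $\frac43$ in deterministic polynomial time.
\end{theorem}

Call a square \emph{small} if at most two of its nodes have degree three. After some
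preprocessing, we cover the claws and the small squares optimally, and then we repair
the other squares.

\smallskip\noindent\emph{Preprocessing.}
A copy of $K_4$ is a whole component of $G$, so we solve it by enumeration and discard
it. To \emph{buy} a link means to put it in the output and delete it from $G$ and $L$.
This removes exactly the obstructions that it covers. As long as possible, we apply the
first applicable rule below.
\begin{enumerate}
\item[(R1)] \emph{If an obstruction has only one link, buy it.} Every solution contains
this link.
\item[(R2)] \emph{If a link $ab$ of a small square $S$ has two ends of degree three, buy
it.} Any other edge of $S$ has an end of degree two. By Lemma~\ref{lem:one} it lies in
no other square, and it lies in no claw except those at $a$ and $b$. It can thus be
replaced by $ab$ in any solution, so some optimal solution contains $ab$.
\item[(R3)] \emph{If a link $ab$ is a chord of a square $axby$, remove it from $L$ but
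keep it in $G$.} A square through $ab$ would use the edge $xy$ and complete a $K_4$. So
$ab$ covers only the claws at $a$ and $b$. A solution containing $ab$ also contains an
edge of $axby$, say one at $a$. We can then replace $ab$ by another link at $b$, which
exists as (R1) does not apply.
\end{enumerate}
Every rule shrinks $L$, and lowers the optimum by exactly the number of links bought. It
is therefore enough to treat \emph{reduced} instances, to which no rule applies.

\begin{lemma}\label{lem:start}
In a reduced instance, a smallest set of links that covers all claws and all small
squares can be found in polynomial time.
\end{lemma}

\begin{proof}
A link of a small square has an end of degree two by (R2), so it lies in only one square
and in at most one claw. Any other link lies in at most two claws. Each link thus covers
at most two of the obstructions in question, and Lemma~\ref{lem:cover} applies. \qed
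\end{proof}

\noindent\emph{Repairing the remaining squares.}
The next lemma makes no assumption on how the squares of $G$ intersect.

\begin{lemma}\label{lem:repair}
In a reduced instance, let $F_0\subseteq L$ cover all claws and all small squares. Then
a feasible solution of size at most $\frac43|F_0|$ can be found in polynomial time.
\end{lemma}

\begin{proof}
We start with $F=F_0$ and modify $F$ without ever uncovering an obstruction. A square is
\emph{open} if the current $F$ does not cover it. Since $G-F$ has maximum degree at most
two, the open squares are components of $G-F$, and so they are node-disjoint.

An open square $S$ has at least three nodes of degree three, its \emph{corners}. The
third edge $f_v$ at a corner $v$ is a \emph{leg} of $S$. It is the only link of $F$ at
$v$, and by (R3) it is not a chord. The legs of $S$ are thus exactly the edges leaving
$V(S)$. A leg is \emph{double} if it joins two open squares, and \emph{single} otherwise.

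By (R1), $S$ contains a link $\ell_v$ at each corner $v$. If possible, choose $\ell_v$ so
that its other end is also a corner, and in that case call $v$ \emph{good}. At most one
corner of $S$ is not good. This is clear if there are four corners. If there are three,
the link at the middle one joins two corners.

We use one exchange. Suppose that an end $w$ of a leg $vw$ is incident to a second link
of $F$. Then $w$ is not a corner of an open square, so $v$ is a corner of an open square
$S$. To \emph{slide} the leg means to replace it in $F$ by $\ell_v$. This covers $S$ and
keeps $|F|$ unchanged. It also uncovers nothing. Both $v$ and $w$ remain incident to
$F$, and a square through $vw$ contains a second edge leaving $V(S)$, which is still in
$F$.

We proceed in rounds. Each round either increases $|F|$ by one and eliminates at least
three legs, or keeps $|F|$ unchanged and eliminates at least one leg. Initially there are
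at most $|F_0|$ legs, and no new ones appear, so this proves the lemma. While an open
square exists, one of two cases applies.

\smallskip\noindent\emph{Case 1: some open square has two single legs.}
Let $f_v$ be a third leg of this square, and add $\ell_v$ to $F$. The two single legs
cease to be legs. If $f_v$ is still a leg, slide it. Three legs are gone.

\smallskip\noindent\emph{Case 2: every open square has at most one single leg.}
Let $v$ be an end of a double leg, in the open square $S$. If $S$ has a single leg, call
that leg the \emph{partner} of $v$. If it has none and $v$ is good, with $\ell_v=vu$, let
the partner of $v$ be $f_u$. Every open square contains at least two such ends with a
partner and at most one without. So more than half of all ends of double legs have a
partner, and some double leg $vv'$ has partners $h$ and $h'$ at both ends. Neither of
them is $vv'$. Let $S$ and $S'$ be the open squares containing $v$ and $v'$.

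Add $\ell_v$ and slide $vv'$, which brings in $\ell_{v'}$. This covers $S$ and $S'$ and
increases $|F|$ by one. Each of $h,h'$ either was single, and is no longer a leg, or
shares an end with $\ell_v$ or $\ell_{v'}$. If $h\ne h'$, we consider them in turn and
slide each one that is still a leg. The three legs $vv',h,h'$ are then gone.

If $h=h'$, this leg was double, so $h=uu'$ with $\ell_v=vu$ and $\ell_{v'}=v'u'$. We
delete $h$ from $F$. Both of its ends remain incident to $F$. A square through $h$
contains a second edge leaving $V(S)$, and that edge is still in $F$ unless it is $vv'$.
In the latter case the square is $uvv'u'$, as $u'$ is the only neighbour of $u$ outside
$S$, and it is covered by $\ell_v$. This round keeps $|F|$ unchanged and eliminates at
least two legs. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:unweighted}]
Pass to the complement by Lemma~\ref{lem:complement} and reduce the instance.
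Lemma~\ref{lem:start} gives a set $F_0$ with $|F_0|\le|opt|$, and Lemma~\ref{lem:repair}
turns it into a feasible solution of size at most $\frac43|opt|$. \qed
\end{proof}

\section{Hardness of unweighted instances with $k=n-d$}\label{sec:hard}

In this section $d=d(n)$ is an integer function computable in time polynomial in $n$. It
may be constant.

\begin{theorem}\label{thm:hard}
If $d\ge4$ and $d=O(n^\gamma)$ for a constant $\gamma<1$, then unweighted
$(n-d)$-node-connectivity augmentation, or equivalently unweighted $d$-Obstruction
Covering, is APX-hard.
\end{theorem}

We reduce from Vertex Cover in graphs of maximum degree three. Let $H$ be such a graph,
with $r$ edges and no isolated node, and let $\tau$ be the size of its smallest vertex
cover. We build $G$ and $L$ as follows.
\begin{itemize}
\item For each node $x$ of $H$, take a copy $B_x$ of $K_{2,d-2}$. One side is
$\{x_1,x_3\}$, and the other side contains two nodes $x_2,x_4$. The links of $B_x$ are
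$x_1x_2$ and $x_3x_4$.
\item Give the edges of $H$ at $x$ distinct \emph{ports} among $x_1,x_2,x_3$, making sure
that $x_3$ is used. For an edge $xy$ with ports $x_i$ and $y_j$, join the two ports by a
new path of $4-q$ links, where $q\in\{0,1,2\}$ counts how many of $i,j$ equal $3$.
\item To every node that is incident to two links, attach new leaves until its degree is
$d-1$. These edges are not links.
\end{itemize}
Each node of $H$ accounts for at most $2d$ nodes of $G$, and each edge for at most $3d$.
Hence $G$ has at most $7rd$ nodes.

\begin{lemma}\label{lem:valid}
The pair $(G,L)$ is a $d$-Obstruction Covering instance. Its obstructions are the graphs
$B_x$ and the stars $K_{1,d-1}$ centred at the nodes incident to two links.
\end{lemma}

\begin{proof}
The nodes incident to two links have degree $d-1$, and all other nodes have degree at
most $d-2$. This accounts for the subgraphs $K_{1,j}$. A cycle that is not inside some
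$B_x$ traverses at least three of the new paths, so its length is at least six. For
$i,j\ge2$, a subgraph $K_{i,j}$ is connected and has every edge on a $4$-cycle, so it
lies inside one $B_x$. Thus $i+j\le d$, with equality only for $B_x$ itself. \qed
\end{proof}

\begin{lemma}\label{lem:vc}
The optimum of $(G,L)$ is $\tau+2r$. From any solution $F$ we can compute in polynomial
time a vertex cover of $H$ of size at most $|F|-2r$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:valid}, every obstruction contains exactly two links. Let $H^*$ be the
graph on $L$ in which these pairs are the edges. The solutions are precisely the vertex
covers of $H^*$. Identify each node $x$ of $H$ with the link $x_1x_2$. Then $H^*$ is $H$
with every edge $xy$ replaced by a path $x\,p_1p_2p_3p_4\,y$. The four inner nodes are the
$4-q$ links between the ports, together with $x_3x_4$ if the port at $x$ is $x_3$, and
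$y_3y_4$ if the port at $y$ is $y_3$.

A vertex cover of $H$ extends to one of $H^*$ with two inner nodes per path: if it
contains $x$, take $p_2$ and $p_4$. Conversely, a vertex cover $F$ of $H^*$ has at least
two inner nodes on each path, and at least three if it contains neither end. Adding to
$F\cap V(H)$ one end of each path of the latter kind gives a vertex cover of $H$ of size
at most $|F|-2r$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:hard}]
Since $\gamma<1$, we can find $n=r^{O(1)}$ with $7r\,d(n)\le n$. Build $G$ for $d=d(n)$ and
add isolated nodes until there are $n$ nodes. We have $r\le3\tau$, because $H$ has maximum
degree three. By Lemma~\ref{lem:vc}, a $(1+\varepsilon)$-approximate solution therefore
yields a vertex cover of $H$ of size at most
\[
 (1+\varepsilon)(\tau+2r)-2r\le(1+7\varepsilon)\tau .
\]
The theorem follows from~\cite{AK} and Lemma~\ref{lem:complement}. \qed
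\end{proof}

\begin{remark}
The statement in~\cite{GHJS} allows any positive exponent. The proof there requires an
exponent below one, and larger $d$ is left to the APX-hardness of the unweighted case
$k=1$~\cite{KKL}. The same result extends Theorem~\ref{thm:hard} to all
$4\le d(n)\le n-1$. Use it to reduce $H$ to an instance with $k=1$ on $s\ge3$ nodes, and
set $n=7rs$. If $d(n)\le s$, our construction fits in $n$ nodes. Otherwise, take the
instance with $k=1$, add $d+1-s$ nodes adjacent only to the two ends of one fixed edge,
and then add $n-d-1$ nodes adjacent to all other nodes. The resulting graph is
$(n-d)$-node connected and has the same feasible link sets. The remaining value $d=n$ is
a spanning tree problem.
\end{remark}

\end{document}
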